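# Which linear patterns have large intersections?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which linear patterns satisfy a Khintchine-type multiple recurrence theorem in three settings: three-point patterns given by arbitrary endomorphisms of a countable abelian group; admissible matrix patterns of any length in $\mathbb Z^d$ and in $(\mathbb F_p^\infty)^d$, $p$ odd; and admissible integer patterns of any length in a countable abelian group. This proves a conjecture of Bergelson, Tao and Ziegler, and answers questions of Ackelsberg, Bergelson and Best and of Ackelsberg, Bergelson and Shalom. The same classification governs popular differences in $[N]^d$. For example, among lattice shapes in the plane with at least four points, taken up to rotation and scaling, exactly the parallelograms that are not rectangles have popular differences.

## 1. Introduction

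Let $G$ be a countable abelian group and $\Phi=(\varphi_0,\dots,\varphi_k)$ a family of endomorphisms. For a probability-preserving $G$-system and a bounded function $f$, put
$$c_f(g)=\int\prod_{i=0}^kT_{\varphi_ig}f\,d\mu,\qquad c_A=c_{1_A}.$$
The family has the *large intersections property* (LIP) if
$$\{g\in G: c_A(g)>\mu(A)^{k+1}-\varepsilon\}$$
is syndetic for every ergodic system, every measurable $A$ and every $\varepsilon>0$. It is *admissible* if $(\varphi_i-\varphi_j)G$ has finite index whenever $i\ne j$. Both notions are unchanged by reordering the family or adding one endomorphism to all its members. Ackelsberg, Bergelson and Best [ABB] posed the problem of deciding which families have the LIP.

### Previous results

* **The integers.** Three-point patterns and parallelograms $(0,a,b,a+b)$ have the LIP [BHK, Fr]. Patterns with at least five points do not (Ruzsa's appendix to [BHK], and [DLMS]). The finitary positive results are due to Green [Gr] and Green–Tao [GT]. Sah, Sawhney and Zhao [SSZ] excluded the other four-point patterns in the finitary setting, with computer assistance.
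* **The group $\mathbb F_p^\infty=\bigoplus\mathbb F_p$.** Bergelson, Tao and Ziegler proved the LIP for scalar triples and parallelograms. They conjectured that no other scalar family of at least four points has it, and proved this for generic families [BTZ, Conjecture 1.14, Theorem 1.15].
* **General groups.** Admissible three-point families and admissible integer parallelograms have the LIP [ABB]; the second result is also due to Shalom [Sh]. Question 1.12 of [ABB] asks for a classification of four-point families. Conjectures 12.1 and 13.1 there predict failure for five or more points and for integer non-parallelograms.
* **Three points.** It suffices that two of the three differences have finite-index image [ABS]. One suffices under an additional algebraic hypothesis [Ac].
* **Matrix patterns.** Berger, Sah, Sawhney and Tidor [BSST] proved a finitary theorem for parallelograms in $(\mathbb F_p^n)^d$ under a spectral condition, and gave a counterexample for rotated squares over $\mathbb F_5$. They expected the theorem to extend to other groups and the condition to be necessary.

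### Results

For three endomorphisms, write $D_0=\varphi_1-\varphi_2$, $D_1=\varphi_2-\varphi_0$ and $D_2=\varphi_0-\varphi_1$.

**Theorem A.** *Let $\varphi_0,\varphi_1,\varphi_2$ be arbitrary endomorphisms of a countable abelian group $G$. They have the LIP if and only if*

*(a) some $D_jG$ has finite index, or*

*(b) $\ker D_i+\ker D_j$ has finite index for some $i\ne j$.*

*The conclusion of the LIP holds in all systems, ergodic or not, if and only if (b) holds.*

This answers [ABS, Question 1.12]. It also answers [ABS, Question 1.18]: for distinct $a,b\ge1$, the pattern $(1,q^a,q^b)$ has the LIP in $(\mathbb Q_{>0},\cdot)$ exactly when one of $a$, $b$, $|a-b|$ equals $1$.

**Theorem B.** *Let $G=\mathbb Z^d$ and $F=\mathbb Q$, or let $G=(\mathbb F_p^\infty)^d$ and $F=\mathbb F_p$ with $p$ odd. Let $M_0,\dots,M_k$, $k\ge3$, be integer matrices whose differences are invertible over $F$. They have the LIP if and only if $k=3$ and, after reordering,*

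*(i) $M_0+M_3=M_1+M_2$ over $F$, and*

*(ii) no two eigenvalues of $(M_1-M_0)(M_2-M_0)^{-1}$ in $\overline F$ have sum zero.*

This settles Question 1.12 and Conjecture 12.1 of [ABB] for all admissible families in $\mathbb Z^d$.

**Theorem C.** *Let $G$ be any countably infinite abelian group and $(c_0,\dots,c_k)$, $k\ge3$, an admissible family of integers. It has the LIP if and only if $k=3$ and, after reordering, $(c_0-c_1-c_2+c_3)G$ is finite.*

The case $G=\mathbb F_p^\infty$ is the Bergelson–Tao–Ziegler conjecture. In general, Theorem C proves Conjecture 12.1 of [ABB] for admissible integer families. It also proves Conjecture 13.1, with "parallelogram" understood, as it must be, on a subgroup of finite index.

For $A\subseteq[N]^d$ of density $\alpha$, call $g\in\mathbb Z^d$ *$\varepsilon$-popular* if
$$\#\{x: x+M_ig\in A\text{ for all }i\}\ge(\alpha^{k+1}-\varepsilon)N^d.$$

**Theorem D.** *Let $M_0,\dots,M_k$, $k\ge3$, be integer matrices with nonsingular differences.*

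1. *If they satisfy the conditions of Theorem B over $\mathbb Q$, then for each $\varepsilon>0$ there is $c>0$ such that every $A\subseteq[N]^d$ has at least $cN^d$ $\varepsilon$-popular differences.*
2. *Otherwise there are $\varepsilon>0$ and, for arbitrarily large $N$, sets with only $O(N^{d-1})$ $\varepsilon$-popular differences. If $d=2$ and the $M_i$ are multiplications by Gaussian integers, one can arrange that only $g=0$ is $\varepsilon$-popular.*

For Gaussian integers, the conditions say that the shape is a possibly degenerate parallelogram and is not a rectangle.

For four or more points we do not classify inadmissible families, matrices in characteristic $2$, or general endomorphisms of other groups. Conjecture 12.1 does need some restriction: if $G\cong G^k$, then $0$ and the $k$ coordinate projections have the LIP by the ergodic theorem.

### Method

The main new tool is a duality argument. We place different quadratic structures on different cells, so that one ergodic system realizes an average of correlation sequences. The Hahn–Banach theorem then turns the LIP into a single positivity condition (§5), which we analyze by linear algebra (§6). The positive four-point result (§4) uses only a local expansion of cocycles and needs no limit formula.

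Quadratic counterexamples go back to [BHK]. Varying the structure from cell to cell is an idea of Fox and Pham [FP]. Random phases were used for Sidorenko equations in [FPZ]. The local expansion comes from Host and Kra [HK1] and is developed in [ABB, §7].

## 2. Preliminaries

We write $\mathbb E_g$ for the common limit of averages along all Følner sequences. A set is *null* if it has upper Banach density zero. Subgroups of infinite index are null, and syndetic sets are not.

Neighborhoods in $G$ and the notation $g\to0$ refer to the Bohr topology. A *weight* is a nonnegative almost periodic function of mean one. Every neighborhood of $0$ is syndetic and supports a weight. We use the following standard facts.

**(P1)** If $D$ is not null, then $D+D-D-D$ is a neighborhood of $0$ [Fø]. Consequently, an endomorphism with finite-index image maps neighborhoods of $0$ to neighborhoods of $0$.

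**(P2)** If $(u_g)$ is bounded in a Hilbert space and $\mathbb E_h\mathbb E_g\langle u_{g+h},u_g\rangle=0$, then $\mathbb E_gu_g=0$ (van der Corput's lemma, [ABB, Lemma 2.2]).

**(P3)** If $f\ge0$ and $f_1,f_2$ are conditional expectations of $f$, then $\int ff_1f_2\ge(\int f)^3$ [Ch]. This follows from Hölder's inequality, since $\int f/f_j\le1$.

**(P4)** A set that is not syndetic has measure zero for some invariant mean. So $\{g\in U:c_A(g)>b\}$ is syndetic if, for each invariant mean $\mathbf m$, some weight $w$ supported in $U$ has $\mathbf m(wc_A)>b$.

**(P5)** Suppose the points $\varphi_ig$ are distinct for $g$ outside a null set. To disprove the LIP, it suffices to find a bounded $f\ge0$ on an ergodic system with $c_f\le(\int f)^{k+1}-\delta$ outside a null set, for some $\delta>0$. Indeed, rescale so that $f\le1$, take the product with the Bernoulli shift $[0,1]^G$, and let $A=\{(x,y):y_0\le f(x)\}$. Then $c_A(g)=c_f(g)$ whenever the points are distinct. The same passage to sets works for nonergodic systems.

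## 3. Three points: proof of Theorem A

Put $I_j=D_jG$ and $K_j=\ker D_j$. After any reordering, we normalize $\varphi_0=0$.

**Sufficiency of (a).** Suppose $I_0$ has finite index. In an ergodic system, the $I_0$-invariant $\sigma$-algebra has finitely many atoms $X_l$. For a character $\chi$ and bounded $f_1,f_2$, let $u_g=\chi(g)T_{\varphi_1g}f_1\,T_{\varphi_2g}f_2$. The ergodic theorem gives
$$\mathbb E_g\langle u_{g+h},u_g\rangle=\chi(h)\sum_l\frac1{\mu(X_l)}\int_{X_l}\overline{f_1}\,T_{\varphi_1h}f_1\int_{X_l}\overline{f_2}\,T_{\varphi_2h}f_2 .$$
The eigenfunctions of the action $(T_{\varphi_jg})_g$ span a space $L^2(\mathcal K_j)$. If $f_j\perp L^2(\mathcal K_j)$ for either $j$, the modulus of the right side has mean zero in $h$ by Wiener's lemma. Then $\mathbb E_gu_g=0$ by (P2).

Now take $f=1_A$ and $f_j=E(f\mid\mathcal K_j)$. For every weight $w$ and invariant mean $\mathbf m$ we obtain
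$$\mathbf m(wc_A)=\mathbf m_g\Big(w(g)\int f\,T_{\varphi_1g}f_1\,T_{\varphi_2g}f_2\Big).$$
As $g\to0$, the integral tends to $\int ff_1f_2\ge\mu(A)^3$. Choose $w$ supported in a small neighborhood and apply (P4).

**Sufficiency of (b).** Suppose $K_1+K_2$ has finite index, and let $f=1_A$ in any system. For $(a,b)\in K_1\times K_2$,
$$c_A(a+b)=\int f\,T_{\varphi_1a}f\,T_{\varphi_2b}f.$$
By the ergodic theorem and (P3), the averages over translates of product Følner sets converge uniformly to a limit at least $\mu(A)^3$. So the large returns are syndetic in $K_1+K_2$, hence in $G$.

**A possibly nonergodic counterexample when (b) fails.** Each $K_j$ now has infinite index, so (P5) applies. Let $\Xi$ be the compact group of triples of characters satisfying $\prod_a\chi_a(x+\varphi_ag)=1$ for all $x,g$. Let $G$ act on
$$Y=\Xi\times\{y\in(S^1)^3:y_0y_1y_2=1\},$$
with Haar measure, by $T_x(\chi,y)=(\chi,(\chi_a(x)y_a)_a)$.

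By duality, the common kernel of the characters $\chi_a$, for $\chi\in\Xi$, is $N_a=D_jK_a$, where $j$ is either index different from $a$. For real $t_a$, the function $f=1+\sum_at_a(y_a+\overline{y_a})$ has integral one, and
$$c_f(g)=1+2\sum_{a,j}t_a^2\,1_{N_a}(D_jg)+2t_0t_1t_2\,n(g).$$
Here $n(g)\ge1$ counts the permutations $\sigma$ with $\prod_a\chi_a(\varphi_{\sigma(a)}g)=1$ throughout $\Xi$.

For $j\ne a$, the subgroup $D_j^{-1}N_a=K_j+K_a$ is null. Moreover, at most one of the subgroups $D_a^{-1}N_a$ has finite index. Indeed, suppose this holds for $a=0$ and $a=1$. Then a finite-index subgroup of $I_1$ lies in $N_1\subseteq I_0$, and a finite-index subgroup of $I_0$ lies in $N_0$. So $D_1^{-1}N_0$ has finite index, a contradiction.

We may thus assume that $D_a^{-1}N_a$ is null for $a=1,2$. Take $t_1=t_2=1/5$ and $t_0=-1/50$. Then $0\le f\le2$, and $c_f\le1-1/1250$ outside a null set. If all $D_j$ are injective, this holds for every $g\ne0$, which proves Conjecture 11.1 of [ABB] in that case.

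**An ergodic counterexample when (a) and (b) fail.** Let $I=I_0+I_1+I_2$, which is also the sum of any two of these subgroups.

Suppose first that $I$ has infinite index. Consider
$$\{\xi:G\to Y\ :\ \xi(x+u)=T_u\xi(x)\text{ for all }u\in I\}\cong Y^{G/I}$$
with product measure and the shift action. A function of finitely many coordinates is independent of its translates by all $g$ outside a null set, so this system is ergodic. The function $\xi\mapsto f(\xi(0))$ has the same correlations as $f$.

Suppose now that $I$ has finite index. Then $G/D_i^{-1}I_j\cong I/I_j$ is infinite for $i\ne j$. As in Chu's example [Ch], take the ergodic system $\prod_j\{\pm1\}^{G/I_j}$. Let $s_j$ be the coordinate at the zero coset of $I_j$, and put
$$f=1-\tfrac13(s_0s_1+s_1s_2+s_2s_0)\ge0.$$
For $g$ outside a null set, the translates of $s_j$ by the two points $\varphi_ig$, $i\ne j$, coincide, and its translate by $\varphi_jg$ is independent of them. Integrating out the three unshared variables gives
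$$c_f(g)=\int\prod_{i<j}(1-\tfrac13s_is_j)=1-\tfrac1{27}.$$
Apply (P5). ∎

## 4. Parallelograms

**Theorem 4.1.** *Let $G=H^d$, where $H$ is any countable abelian group. Let $M,N$ be integer matrices, and put $\Delta=\det(M\otimes N+N\otimes M)$. Suppose that $\Phi=(0,M,N,M+N)$ is admissible and $\Delta G$ has finite index. Then in every ergodic system, for every $A$, every $\varepsilon>0$ and every neighborhood $U$ of $0$, the set $\{g\in U:c_A(g)>\mu(A)^4-\varepsilon\}$ is syndetic.*

We use one structural result, proved in [HK2, §6] for $\mathbb Z$; see [JST] for countable abelian groups. In an ergodic system, the Host–Kra factor $\mathcal Z_2$ satisfies $E(f\mid\mathcal Z_2)=0$ if and only if $\|f\|_{U^3}=0$. It is an extension $Z\times_\rho Y$ of the Kronecker factor $Z$, on which $g$ acts as a rotation by $\hat g$, by a compact abelian group $Y$. The cocycle has *type 2*. In particular, for each $\xi\in\widehat Y$ there is a measurable $\Psi:Z^3\to S^1$ such that, for all $g$ and almost everywhere,
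$$\xi\big(\rho_g(z)-\rho_g(z+s)-\rho_g(z+t)+\rho_g(z+s+t)\big)=\frac{\Psi(z+\hat g,s,t)}{\Psi(z,s,t)}.\tag{1}$$

A *local homomorphism* is a map $\nu$ from a neighborhood of $0$ to $\widehat G$ with $\nu(g+h)=\nu(g)\nu(h)$ for $g,h$ near $0$.

**Lemma 4.2.** *Suppose a local homomorphism $\nu$ is not trivial on any neighborhood of $0$. Then its fibers are null on some neighborhood of $0$, and $\nu(g)(h)$ does not tend to $1$ as $g,h\to0$.*

*Proof.* If a fiber $D$ in a small neighborhood were not null, $\nu$ would be trivial on $D+D-D-D$, contrary to (P1).

Suppose $|\nu(g)(h)-1|\le1/2$ for all $g,h$ in a small neighborhood $V$. A weight supported in $V$ has inner product of modulus at least $1/2$ with each $\nu(g)$, $g\in V$. By Bessel's inequality, $\nu(V)$ is finite. So some fiber is not null, a contradiction. ∎

*Proof of Theorem 4.1.*

**Step 1: reduction to $\mathcal Z_2$.** Let $|f_j|\le1$, let $\chi$ be a character, and write $\partial_hf=\overline f\,T_hf$. Two applications of van der Corput's inequality and the ergodic theorem give the usual box-seminorm bound (cf. [Ho]); the first application removes $\chi$. Along any Følner sequence $(F_n)$, and for each $i$,
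$$\limsup_n\Big|\frac1{|F_n|}\sum_{g\in F_n}\chi(g)\int\prod_jT_{\varphi_jg}f_j\Big|^8\le\mathbb E_{h_1,h_2,h_3}\int\partial_{h_1}\partial_{h_2}\partial_{h_3}f_i .$$
Here $h_1,h_2,h_3$ range over the three subgroups $(\varphi_i-\varphi_j)G$, $j\ne i$. Averaging in any one variable gives a nonnegative quantity. So the range of each variable can in turn be enlarged to $G$, at the cost of its index, and the right side is $O(\|f_i\|_{U^3}^8)$.

Thus replacing $1_A$ by $f=E(1_A\mid\mathcal Z_2)$ does not change $\mathbf m(wc_A)$, for any weight $w$. Convolve $f$ in the variable $y$ with a suitable nonnegative trigonometric polynomial of integral one. This changes $c_f$ by a uniformly small amount, so we may assume that
$$f=\sum_\xi f_\xi(z)u_\xi,\qquad u_\xi(z,y)=\xi(y),$$
is a finite sum with $0\le f\le1$ and $\int f=\mu(A)$. We write $\widehat Y$ additively, so that $f_{-\xi}=\overline{f_\xi}$.

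**Step 2: local expansion.** Integrating (1) shows that the fourth powers of the moduli of the Fourier coefficients of $\xi\circ\rho_g$ have sum tending to $1$ as $g\to0$. Their squares have sum $1$. Hence there are $\kappa_\xi(g)\in S^1$ and $\lambda_\xi(g)\in\widehat Z\subseteq\widehat G$ such that
$$T_gu_\xi=\kappa_\xi(g)\lambda_\xi(g)u_\xi+o(1)\quad\text{in }L^2\text{ as }g\to0.\tag{2}$$
Distinct characters are orthogonal, so $\lambda_\xi(g)$ is uniquely determined near $0$. It follows that $\lambda_\xi$ is a local homomorphism, that $\lambda_{\xi+\eta}=\lambda_\xi\lambda_\eta$ near $0$, and that
$$\kappa_\xi(g+h)=\kappa_\xi(g)\kappa_\xi(h)\beta_\xi(g,h)+o(1),\qquad\beta_\xi(g,h):=\lambda_\xi(g)(h).\tag{3}$$

Let $\mathcal B$ be the group of $S^1$-valued functions that are multiplicative in each variable near $(0,0)$, modulo those tending to $1$ at $(0,0)$. Write it additively, and write $P^T\beta Q$ for $(g,h)\mapsto\beta(Pg,Qh)$. This makes $\mathcal B$ a module over $M_d(\mathbb Z)\otimes M_d(\mathbb Z)$. By (3), each $\beta_\xi$ is symmetric in $\mathcal B$.

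The homomorphism $\xi\mapsto\beta_\xi$ is injective. Indeed, if $\beta_\xi=0$, then $\lambda_\xi$ is trivial near $0$ by Lemma 4.2. So $|\langle T_gu_\xi,u_\xi\rangle|\ge1/2$ on a syndetic set. Then $u_\xi$ is not orthogonal to the Kronecker factor, and $\xi=0$.

**Step 3: averaging.** By (2), as $g\to0$,
$$c_f(g)=\sum_{\xi_0+\xi_1+\xi_2+\xi_3=0}\Theta(g)\int_Z\nu(g)\prod_if_{\xi_i}+o(1),\tag{4}$$
where, in each term,
$$\Theta(g)=\prod_i\kappa_{\xi_i}(\varphi_ig),\qquad\nu(g)=\prod_i\lambda_{\xi_i}(\varphi_ig).$$
Put $\beta_i=\beta_{\xi_i}$ and $\nu'(g)(h)=\prod_i\beta_i(\varphi_ig,\varphi_ih)$. Then $\nu$ and $\nu'$ are local homomorphisms, and
$$\Theta(g+h)=\Theta(g)\Theta(h)\,\nu'(g)(h)+o(1).$$

Fix an invariant mean $\mathbf m$. For a small neighborhood $V$, choose a weight $v$ supported in $V$, and let $w(g)=\mathbb E_hv(g+h)v(h)$. This is a weight supported in $V-V$. The average defining it converges uniformly in $g$, so
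$$\mathbf m(w\Theta)=\mathbf m_h\mathbf m_g\big(v(g)v(h)\Theta(g-h)\big).$$
We estimate the contribution of each term of (4) to $\mathbf m(wc_f)$ as $V$ shrinks.

*Case 1: $\nu$ is not trivial near $0$.* For each $\delta>0$, the integral in (4) exceeds $\delta$ in modulus for only finitely many values of $\nu(g)$. These values occur on a null set by Lemma 4.2. The contribution is zero.

*Case 2: $\nu$ is trivial near $0$, but $\nu'$ is not.* The integral is constant, and
$$\mathbf m(w\Theta)=\mathbf m_h\Big(v(h)\Theta(-h)\,\mathbf m_g\big(v(g)\Theta(g)\,\nu'(-h)(g)\big)\Big)+o(1).$$
By Bessel's inequality and Lemma 4.2, the inner mean exceeds any $\delta>0$ in modulus only on a null set of $h\in V$. The contribution is $o(1)$.

*Case 3: both are trivial near $0$.* Then $\mathbf m(w\Theta)=|\mathbf m(v\Theta)|^2+o(1)$. We show that the integral in (4) is nonnegative.

Put $\gamma=\beta_1+\beta_3$, $\delta=\beta_2+\beta_3$ and $\mathcal L\beta=M^T\beta N+N^T\beta M$. Triviality of $\nu$, symmetry, and triviality of $\nu'$ give
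$$M^T\gamma+N^T\delta=0,\qquad\gamma M+\delta N=0,\qquad M^T\gamma M+N^T\delta N+\mathcal L\beta_3=0.$$
The first two identities give $\mathcal L\gamma=-2N^T\delta N$ and $\mathcal L\delta=-2M^T\gamma M$. Therefore
$$\mathcal L(\beta_1+\beta_2)=\mathcal L\gamma+\mathcal L\delta-2\mathcal L\beta_3=0.$$
Multiplying by the adjugate of $M\otimes N+N\otimes M$ shows that $\beta_{\xi_1+\xi_2}(\Delta g,h)\to1$. By (P1), $\beta_{\xi_1+\xi_2}=0$. Thus $\xi_2=-\xi_1$ and $\xi_3=-\xi_0$, and the integral equals $\int|f_{\xi_0}|^2|f_{\xi_1}|^2\ge0$.

The term with all $\xi_i=0$ contributes $\int f_0^4+o(1)$, and $\int f_0^4\ge\mu(A)^4$. Hence $\mathbf m(wc_f)\ge\mu(A)^4-o(1)$, and (P4) finishes the proof. ∎

**Sufficiency in Theorems B and C.** Take $M=M_1-M_0$, $N=M_2-M_0$ and $J=MN^{-1}$. Then
$$M\otimes N+N\otimes M=(J\otimes I+I\otimes J)(N\otimes N).$$
So condition (ii) of Theorem B says that $\Delta\ne0$ in $F$, and Theorem 4.1 applies.

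In Theorem C, take $M=c_1-c_0$ and $N=c_2-c_0$. The family agrees with a translate of $(0,M,N,M+N)$ on the finite-index subgroup $U=\ker(c_0-c_1-c_2+c_3)$, so this parallelogram is admissible. Some $c_i-c_j$ is even, so $2G$ has finite index. Hence so does $\Delta G=2MNG$, and Theorem 4.1 applies with this $U$.

## 5. From large intersections to a positivity condition

We work in one of three models. Each consists of a group $G$, a coefficient ring $F$, a countable $F$-algebra $R$, and a map $x\mapsto\tilde x$ from $G$ to $R^d$.

* **I.** $G=\mathbb Z^d$, $F=R=\mathbb Q$, and $\tilde x=x$.
* **II.** $F=\mathbb Z/n_0\mathbb Z$ with $n_0>1$ odd, $R=F[z]$, $G=R^d$, and $\tilde x=x$.
* **III.** $d=1$, $G$ is a countably infinite subgroup of $\mathbb R/\mathbb Z$, and $F=\mathbb Q$. Here $\tilde x\in[-\frac12,\frac12)$ is the lift of $x$, and $R$ is the field generated by these lifts.

Let $M_0=0,M_1,\dots,M_k$, $k\ge3$, be integer matrices whose differences are invertible over $F$. Let $\mathrm{Sym}$ be the set of symmetric $d\times d$ matrices over $F$.

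A *frequency* is a tuple $B=(B^1,\dots,B^m)\in\mathrm{Sym}^m$, for some $m\ge1$. Matrix operations act on each component. A *relation* is a tuple $r=(r_0,\dots,r_k)$ of frequencies such that
$$\sum_ir_i=0,\qquad\sum_ir_iM_i=0.$$
Put $\tau(r)=\sum_iM_i^Tr_iM_i$, so that
$$\sum_i(x+M_ig)^Tr_i(x+M_ig)=g^T\tau(r)g.\tag{5}$$

A *test* is a finitely supported function $a:\mathrm{Sym}^m\to\mathbb C$ with $a(0)=1$, $a(-B)=\overline{a(B)}$ and $\sum_B|a(B)|\le2$.

Let $\Omega$ be the compact space of even functions $\pi:\mathrm{Sym}\to[0,1]$ with $\pi(0)=1$. Extend each $\pi$ to frequencies by $\pi(B)=\prod_s\pi(B^s)$. A test defines a continuous real function on $\Omega$:
$$\Lambda_a(\pi)=\sum_{\text{relations }r}\pi(\tau(r))\prod_ia(r_i).$$
A *positive state* is a probability measure $\mathbb P$ on $\Omega$ with $\int\Lambda_a\,d\mathbb P\ge1$ for every test $a$.

**Proposition 5.1.** *In each model, if the family has the LIP, then a positive state exists.*

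We need an equidistribution lemma. In models I and II, a *window* is a coset of a finite-index subgroup. In model III, it is a set $\{x:\tilde x\in J\}$, where $J\subseteq[0,\frac14]$ is an interval.

**Lemma 5.2.** *Let $\chi_j$ be finitely many independent Haar-random characters of the discrete group $R$. Let $P_j\in R[X_1,\dots,X_d]$ have degree at most two and not all be constant. For each window $W$, almost surely*
$$\mathbb E_x1_W(x)\prod_j\chi_j(P_j(\tilde x))=0.$$

*Proof.* Suppose first that all degrees are at most one. In models I and II, the product is a constant times a random character of $G$. Its distribution has no atoms, because a nonzero linear form has infinite image. Since $1_W$ is a finite combination of characters, the claim follows.

In model III, the product is a constant times $\psi(\tilde x)$, where $\psi$ is a Haar-random character of the preimage of $G$ in $\mathbb R$. Write $\psi(1)=e^{2\pi is}$ with $s\in[0,1)$, and $\psi(y)=e^{2\pi isy}\psi'(y\bmod1)$. Then $\psi'$ is Haar distributed in $\widehat G$. Almost surely it is none of the characters $e^{2\pi inx}$, $n\in\mathbb Z$. It is then orthogonal to every Riemann integrable function on the circle, including $1_W(x)e^{2\pi is\tilde x}$.

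If some $P_j$ has degree two, then $P_j(X+\tilde h)-P_j(X)$ is nonconstant for $h$ outside a subgroup of infinite index. The set $W\cap(W-h)$ is empty or a window, and $\widetilde{x+h}=\tilde x+\tilde h$ on it. Apply the linear case and (P2). ∎

*Proof of Proposition 5.1.* Suppose there is no positive state. We construct a counterexample.

**Step 1: duality.** The convex hull of the functions $\Lambda_a$ meets the open convex set $\{u\in C(\Omega):\max u<1\}$. Otherwise a separating functional would be positive, and its normalization would be a positive state. After padding frequencies with zeros and allowing repetitions, we obtain tests $a_1,\dots,a_J$ with a common $m$, and $\eta>0$, such that
$$\frac1J\sum_{j=1}^J\Lambda_{a_j}(\pi)\le1-2\eta\qquad\text{for all }\pi\in\Omega.\tag{6}$$

**Step 2: cells.** Given $K_0\ge2$, we construct $K\ge K_0$ disjoint windows $E_1,\dots,E_K$ of equal density, called *cells*. Their union $E$ has density
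$$\omega\ge\exp\big(-O(\sqrt{\log K_0})\big).$$
Put $E(g)=\{x:x+M_ig\in E\text{ for all }i\}$. There will be $\omega'<\omega^{k+1}$ such that every $g$ is of one of two types.

* *Far:* $E(g)$ is a union of cells, possibly empty, of density at most $\omega'$. For $x\in E(g)$, the points $x+M_ig$ lie in distinct cells, determined by the cell of $x$.
* *Near:* there is $g^*\in R^d$ such that, for $x\in E(g)$, all the points lie in the cell of $x$ and $\widetilde{x+M_ig}=\tilde x+M_ig^*$. The sets $E(g)\cap E_\ell$ are windows of equal positive density.

In model I, take the quotient $Q=(\mathbb Z/P\mathbb Z)^d$ for a large prime $P$. In model II, take $Q=(R/z^PR)^d$ for a large $P$. All differences $M_i-M_j$ are invertible on $Q$. The cells are the fibers over the nonzero points of $Q$. If $g$ maps to $0$, it is near, with $g^*=g$. Otherwise it is far, since $E(g)$ has density
$$1-\frac{k+1}{|Q|}<\Big(1-\frac1{|Q|}\Big)^{k+1}.$$

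In model III, Behrend's construction [Be] gives $S\subseteq[N]$ with $|S|=K_0\ge N\exp(-O(\sqrt{\log K_0}))$, in which $M_1(s_2-s_0)=M_2(s_1-s_0)$ has only constant solutions. For a large constant $C$, take the cells
$$\Big\{x:\tilde x\in\frac s{CN}+\Big[0,\frac1{C^2N}\Big)\Big\},\qquad s\in S.$$
Let $x\in E(g)$, and let $y_i$ and $s_i$ be the lift and the cell index of $x+M_ig$. The number $M_1(y_i-y_0)-M_i(y_1-y_0)$ is an integer of modulus less than one, so it vanishes. For the same reason, $M_1(s_i-s_0)=M_i(s_1-s_0)$. Hence all $s_i$ are equal, and $y_i=y_0+M_ig^*$ with $g^*=\widetilde{M_1g}/M_1$. So $g$ is near unless $E(g)$ is empty.

In every model, for each nonzero matrix $C'$ over $F$, the near $g$ with $C'g^*=0$ form a null set.

**Step 3: the function.** Fix a large integer $L$. A *label* is a tuple $(j;u_1,v_1,\dots,u_m,v_m)$, where $j\le J$ and the other entries are distinct elements of $[L]$. Let $\mathcal A$ be the set of labels.

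For a large $n$, apply Step 2 with $K_0=|\mathcal A|^n$. Assign to each cell a sequence of $n$ labels, using every sequence at least once and at most $2K/|\mathcal A|^n$ times.

Choose independent Haar-random characters $\chi_{t,u}$ of $R$ and $\psi_{\ell,t,s}$ of $R^d$, for $t\le n$, $u\le L$, $\ell\le K$ and $s\le m$. If $(j;u_1,v_1,\dots)$ is the $t$-th label of $E_\ell$, put
$$f_{\ell,t}(x)=\sum_Ba_j(B)\prod_{s=1}^m\big(\chi_{t,u_s}\overline{\chi_{t,v_s}}\big)(\tilde x^TB^s\tilde x)\;\psi_{\ell,t,s}(B^s\tilde x).$$
This function takes values in $[0,2]$. Define
$$f=\sum_\ell1_{E_\ell}\prod_{t=1}^nf_{\ell,t},\qquad c(g)=\mathbb E_x\prod_if(x+M_ig).$$
We apply Lemma 5.2 to the countably many terms in the expansions of these means. Almost surely all the means exist, and $\mathbb E_xf=\omega$.

**Step 4: correlations.** Let $g$ be far. Distinct cells use independent characters $\psi$, so every term containing a nonzero frequency has mean zero. Thus $c(g)\le\omega'$.

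Let $g$ be near. On a given cell, a term of the expansion selects a tuple $(r_0,\dots,r_k)$ of frequencies for each $t$. The characters $\psi$ make its mean zero unless each tuple has $\sum_ir_i=0$. The characters $\chi$ then make its mean zero unless each has $(\sum_ir_iM_i)g^*=0$. Only finitely many matrices occur here. So, for $g$ outside a null set, only relations survive.

For a relation, the factors involving $\psi$ cancel, and (5) applies. Consequently
$$c(g)=\frac{\omega(g)}K\sum_\ell\prod_{t=1}^nZ_t(t\text{-th label of }E_\ell),$$
where $\omega(g)\le\omega$ is the density of $E(g)$, and
$$Z_t(j;u_1,v_1,\dots)=\sum_{\text{relations }r}\ \prod_ia_j(r_i)\prod_s\big(\chi_{t,u_s}\overline{\chi_{t,v_s}}\big)\big(g^{*T}\tau(r)^sg^*\big).$$
Each $Z_t$ is nonnegative, because the same computation identifies it as a normalized correlation of a single function $f_{\ell,t}$.

The function
$$\pi_{t,g}(B)=\Big|\frac1L\sum_{u=1}^L\chi_{t,u}(g^{*T}Bg^*)\Big|^2\qquad(B\in\mathrm{Sym})$$
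belongs to $\Omega$. The average of $Z_t$ over all labels equals $J^{-1}\sum_j\Lambda_{a_j}(\pi_{t,g})+O(1/L)$, with an implied constant depending only on $m$ and $k$. By (6), this is at most $1-\eta$ for large $L$. Hence
$$c(g)\le2\omega(1-\eta)^n.$$
Since $\omega\ge e^{-O(\sqrt n)}$, this is at most $\omega^{k+1}/2$ for large $n$.

Finally, take any ergodic invariant measure on the orbit closure of $f$ in $[0,2^n]^G$. All the means above are uniform, so the zero coordinate has integral $\omega$ and correlations $c(g)$. By (P5), the LIP fails. ∎

## 6. When does a positive state exist?

Assume throughout this section that $\mathbb P$ is a positive state.

The *size* of a relation is its number of nonzero entries $r_i$. There are no relations of size one or two, since the differences $M_i-M_j$ are invertible. We call a relation

* *exact* if $\tau(r)=0$;
* *balanced* if its nonzero entries split into pairs $B,-B$;
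* *active* if $r\ne0$ and $\int\pi(\tau(r))\,d\mathbb P>0$.

Nonzero exact relations are active. Every nonzero component $(r_0^s,\dots,r_k^s)$ of an active relation is active. Appending an exact component to an active relation gives an active relation.

**Lemma 6.1.** *If $r$ is active, then there is a balanced active relation, of size at most that of $r$, whose entries lie in $\{0,\pm r_0,\dots,\pm r_k\}$.*

*Proof.* Let $S=\{\pm r_i\}\setminus\{0\}$, and let $w$ be the least size of an active relation with entries in $S\cup\{0\}$. Consider the torus of maps $\theta:S\to S^1$ with $\theta(-B)=\overline{\theta(B)}$. For small $t>0$, the function $a=1_{\{0\}}+t\theta$ is a test, and
$$1\le\int\Lambda_a\,d\mathbb P=1+t^wP(\theta)+O(t^{w+1}).$$
Here $P$ is a sum, with positive coefficients, of the monomials $\prod_{r_i'\ne0}\theta(r_i')$ over active $r'$ of size $w$ with entries in $S\cup\{0\}$. Thus $P\ge0$ and $P(1)>0$. Its Haar integral is therefore positive, so one of the monomials is constant. That relation is balanced. ∎

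In particular, every active relation has size at least four. Subtracting an exact relation does not change $\tau$, so we obtain the following rule.

> $(*)$ If $r$ is active, $r'$ is exact, and they differ in at most three entries, then $r=r'$.

Relations and $\tau$ are unchanged when a common matrix is added to all the $M_i$. For a matrix $X$, put $\mathcal S(X)=\{B\in\mathrm{Sym}:BX\in\mathrm{Sym}\}$.

**Lemma 6.2.** *There is a matrix $X$ such that $r\mapsto r_0$ is an isomorphism from the one-component exact relations supported in $\{0,1,2,3\}$ onto $\mathcal S(X)$. If $r_0$ is invertible, so are $r_1,r_2,r_3$.*

*Proof.* Translate so that $M_3=0$. For $i\le2$, put $C_i=M_i^Tr_iM_i$ and $Y_i=M_i^{-1}$. The conditions become
$$r_3=-r_0-r_1-r_2,\qquad\sum_{i\le2}C_iY_i=0,\qquad\sum_{i\le2}C_i=0.$$
The differences $Y_i-Y_j$ are invertible. The last two equations say that $C_1=-C_0W$ and $C_2=C_0(W-I)$, where $W=(Y_0-Y_2)(Y_1-Y_2)^{-1}$. So the only condition on $r_0\in\mathrm{Sym}$ is that $C_0W$ be symmetric. Take $X=M_0WM_0^{-1}$.

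If $r_0$ is invertible, so is $r_1$. The other entries follow by reordering. ∎

Over a field, $\mathcal S(X)$ contains an invertible matrix $B_X$. This is a classical fact of Frobenius, and we need its construction. Split $F^d$ into cyclic $F[X]$-modules. On a summand $F[z]/(P)$, use the form giving the coefficient of $z^{\deg P-1}$ in $xy\bmod P$. Let $B_X$ be the orthogonal sum of these forms.

**Proposition 6.3.** *If $F$ is a field, then $k=3$.*

*Proof.* Call $\sigma\in\{0,\pm1\}^{k+1}$ a *parallelogram* if it has two entries of each sign and $\sum\sigma_iM_i=0$. For any frequency $q$, the tuple $q\sigma=(\sigma_iq)_i$ is then a relation.

For each parallelogram, fix an exact relation $\rho^\sigma$ with the same support, as follows. Write its points, after translation, as $-P,P,-Q,Q$. Choose an invertible $u\in\mathcal S(PQ^{-1})$, put $v=-uPQ^{-1}$, and give these points the entries $-u,u,-v,v$. Opposite vertices receive opposite entries, whereas $\sigma$ gives them equal signs. So $\rho^\sigma$ is not of the form $B\sigma$.

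Say that $q$ *blocks* $\sigma$ if some component $q^s$ is, up to sign, a nonzero entry of $\rho^\sigma$. In that case $q\sigma$ is not active. Otherwise $q^s\sigma$ would be active and would agree with $\pm\rho^\sigma$ in one of their four positions, contradicting $(*)$.

*Claim: if $q$ has an invertible component, then no $q\sigma$ is active.*

Take a counterexample $q\sigma$ in which $q$ blocks as many parallelograms as possible. It does not block $\sigma$. Append $\rho^\sigma$ as a new component and apply Lemma 6.1. We obtain an active relation with entries
$$(q,u),\quad-(q,u),\quad(q,u'),\quad-(q,u')$$
in four positions $a,b,c,e$, where $u$ and $u'$ are, up to sign, nonzero entries of $\rho^\sigma$.

The invertible component of $q$ gives $M_a-M_b+M_c-M_e=0$. The last component then gives $(u-u')(M_a-M_b)=0$, so $u=u'$. The new relation is therefore $(q,u)\sigma'$ for a parallelogram $\sigma'$. But $(q,u)$ blocks $\sigma$ as well as everything blocked by $q$. This contradicts maximality and proves the claim.

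Now suppose $k\ge4$. Let $r$ be an exact relation with five components, indexed by $s=0,\dots,4$, whose $s$-th component is supported on $\{0,\dots,4\}\setminus\{s\}$ and has invertible entries there. Lemma 6.2 provides these components.

Lemma 6.1 gives an active relation of size four with entries $r_a,-r_a,r_b,-r_b$. If $a\ne b$, its $a$-th component has size two, which is impossible. So $a=b$. Since $r_a$ has an invertible component, the relation is $r_a\sigma$ for a parallelogram $\sigma$. This contradicts the claim. ∎

**Proposition 6.4.** *Suppose $k=3$, and that $F$ is a field or $d=1$. After reordering, $M_0+M_3=M_1+M_2$ over $F$. If $F$ is a field, condition (ii) of Theorem B also holds.*

*Proof.*

**Step 1: all exact relations are balanced, with one common pairing of the positions.** Let $r$ be a relation whose components generate the module of one-component exact relations. This module is nonzero by Lemma 6.2. Lemma 6.1 gives a balanced active relation $r'$ with entries among the $\pm r_i$. If $r_j'=\pm r_j$ for some $j$, then $r'=\pm r$ by $(*)$, and we are done.

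Otherwise, $r'$ has entries $\pm r_a$ on one pair of positions and $\pm r_b$ on the other, and $b$ belongs to the first pair. Relabel so that $b=0$. The equation $\sum r_i'M_i=0$ gives $r_0'=r_0Y$ for an invertible matrix $Y$.

With $X$ as in Lemma 6.2, it follows that $BY$ is symmetric for all $B\in\mathcal S(X)$. Since $BX\in\mathcal S(X)$, the matrix $BXY$ is symmetric too. Thus
$$BXY=Y^TX^TB=Y^TBX=BYX,$$
and $BY\in\mathcal S(X)$. So $B\mapsto BY$ is an injective endomorphism of $\mathcal S(X)$, hence an automorphism.

There is therefore an exact relation with zeroth entry $r_0'$, and its components generate all exact relations. By $(*)$ it equals $r'$, which is balanced.

**Step 2: the parallelogram.** Reorder so that all exact relations have the form $(u,v,-v,-u)$. Here $u$ ranges over $\mathcal S(X)$, for the matrix $X$ of this ordering. Put
$$P=M_3-M_0,\qquad E=M_1+M_2-M_0-M_3,\qquad D=EP^{-1}.$$
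Such a relation satisfies $v(M_1-M_2)=uP$, and then $2\tau=E^TuP+P^TuE$. So $uD$ is antisymmetric for every $u\in\mathcal S(X)$.

If $d=1$, take $u=1$ to get $D=0$.

If $F$ is a field, take adjoints with respect to $B_X$. Then $D^*=-D$. If $S$ is self-adjoint and commutes with $X$, then $B_XS\in\mathcal S(X)$. So $(SD)^*=-SD$, which means $SD=DS$. In particular, $D$ commutes with $X$ and with the projections onto the cyclic summands. It therefore acts on each summand as a polynomial in $X$, and is self-adjoint. Hence $D=0$.

In both cases $E=0$.

**Step 3: the spectrum.** Let $F$ be a field. Put $M=M_1-M_0$, $N=M_2-M_0$ and $J=MN^{-1}$. Suppose $J^T$ has eigenvectors $y,z$ over $\overline F$ with opposite eigenvalues. Then $q=yz^T+zy^T$ is a nonzero symmetric solution of $J^Tq+qJ=0$. The equation is linear, so it also has such a solution over $F$.

For this $q$, the relation $(q,-q,-q,q)$ has $\tau=M^TqN+N^TqM=0$. It is exact, but not of the form $(u,v,-v,-u)$. This is a contradiction. ∎

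**Necessity in Theorem B.** Use model I, or model II with $n_0=p$. Apply Propositions 5.1, 6.3 and 6.4. ∎

**Necessity in Theorem C.** The LIP for an integer family passes to quotient groups.

Suppose $G$ has unbounded exponent. A compact abelian torsion group has bounded exponent, by Baire's theorem, so some character of $G$ has infinite image. Model III applies to that image. It gives $k=3$ and, after reordering, $c_0+c_3=c_1+c_2$.

Suppose $G$ has bounded exponent, so that it is a direct sum of cyclic groups. Let $n_0>1$ be the least positive integer with $n_0G$ finite. If $p^a$ divides $n_0$, then infinitely many summands have order divisible by $p^a$. Hence $G$ maps onto $(\mathbb Z/n_0\mathbb Z)[z]$. Admissibility makes every $c_i-c_j$ coprime to $n_0$, and in particular $n_0$ is odd.

Model II for a prime divisor of $n_0$ gives $k=3$. Model II for $n_0$ itself gives $n_0\mid c_0-c_1-c_2+c_3$ after reordering. ∎

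## 7. Popular differences: proof of Theorem D

Normalize $M_0=0$.

### Part 1

We use Theorem 4.1 for rational vector spaces. Ergodicity comes from random sampling, as in [TZ].

Suppose the assertion fails for some $\varepsilon$. Then there are sets $A_j\subseteq[N_j]^d$ with $o(N_j^d)$ popular differences. Since $0$ is always popular, $N_j\to\infty$. Choose primes $P_j\ge N_j$ with $P_j/N_j\to1$.

Let $\mathbf H$ be a nonprincipal ultraproduct of the groups $\mathbb Z/P_j\mathbb Z$. It is a rational vector space. Equip $\mathbf H^d$ with Loeb measure $\mu$, and let $\mathbf A$ be the ultraproduct of the $A_j$.

The limit of $x_j/P_j$ defines a character $\mathbf H\to\mathbb R/\mathbb Z$. Let $U$ be the set of $g\in\mathbf H^d$ whose coordinates it maps within $\delta$ of $0$. For $g\in U$, only a proportion $O(\delta)$ of the patterns wrap around the box. So, for small $\delta$, the set
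$$\mathcal R=\{g\in U:c_{\mathbf A}(g)>\mu(\mathbf A)^4-\varepsilon/2\}$$
lies in the ultraproduct of the popular sets, and has Loeb measure zero.

Construct countable rational subspaces $H_1\subseteq H_2\subseteq\cdots$ of $\mathbf H$. Given $H_l$, adjoin the coordinates of the following points.

* For each set $B$ in the algebra generated by the $H_l^d$-translates of $\mathbf A$, and each $m$, take $y_1,\dots,y_m$ with $\|m^{-1}\sum_iT_{y_i}1_B-\mu(B)\|_2^2\le1/m$. They exist by a random choice in each finite group.
* For each finite $S\subseteq H_l^d$, take $y$ with $(y+S)\cap\mathcal R=\varnothing$.

Let $H=\bigcup_lH_l$. By the first requirement, $H^d$ acts ergodically on the countably generated factor defined by the translates of $\mathbf A$. By the second, $\mathcal R\cap H^d$ is not syndetic. Since $H$ is a rational vector space, the hypotheses of Theorem 4.1 hold. This is a contradiction. ∎

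### Part 2

By §6 there is no positive state over $\mathbb Q$. Repeat the construction of §5 in model I, with the same tests, labels and prime $P$, on the group
$$(\mathbb Z/N\mathbb Z)^d=(\mathbb Z/P\mathbb Z)^d\times\mathbb F_q^d,\qquad N=Pq,$$
where $q$ is a large prime. The first factor determines the cell, and $\tilde x$ is the second coordinate. Replace each random character of $R$, including each coordinate of each $\psi$, by $y\mapsto e^{2\pi i\theta y/q}$, with its own parameter $\theta\in\mathbb F_q$.

Fix the residues of $x$ and $g$ modulo $P$. Each of the boundedly many terms in the correlation has phase
$$\tilde x^TS\tilde x+\tilde x^T(C\tilde g+v)+(\text{a function of }g).$$
Here $S$ is symmetric, and the entries of $S,C,v$ are linear forms in the parameters. The terms retained in Step 4 of §5 are exactly those for which all these forms vanish identically.

For large $q$, choose the parameters so that none of the nonzero forms vanishes. By the Gauss sum estimate, every other term then has mean $O(q^{-1/2})$, unless $C\ne0$ and $C\tilde g+v=0$. So, apart from $O(N^{d-1})$ exceptional residues $g$, Step 4 gives
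$$c(g)\le\max(\omega',\omega^{k+1}/2)+o(1),$$
while $f$ has mean $\omega+o(1)$.

Identify the group with $[N]^d$, and include each point in $A$ independently with probability $2^{-n}f(x)$. For $g\not\equiv0\pmod N$, the points of a pattern are distinct. By the bounded differences inequality, with high probability $|A|$ and all these pattern counts are within $o(N^d)$ of their expectations. A pattern in the box gives a pattern modulo $N$. Its difference satisfies $|g|=O(N)$, and is nonzero modulo $N$ unless $g=0$. This proves the first assertion of Part 2.

Now suppose the $M_i$ are Gaussian integers. In $f_{\ell,t}$, multiply each phase factor by a copy of itself with fresh parameters, evaluated at $i\tilde x$. Multiplication by $i$ commutes with the family, so the same terms are retained. The estimate is unchanged, with $\pi_{t,g}$ defined using the product of the two copies.

Each matrix $C$ is now a sum of expressions $\theta C_0+\theta'\,i^TC_0\,i$ with independent variables $\theta,\theta'$. Write a nonzero $C_0$ as the real-linear map $z\mapsto az+b\overline z$. The determinant of the corresponding expression is
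$$(\theta+\theta')^2|a|^2-(\theta-\theta')^2|b|^2,$$
which is not identically zero. So we can choose the parameters to make every nonzero $C$ invertible. Only $O(1)$ exceptional differences $g$ with $|g|=O(N)$ remain.

For each such $g\ne0$, split the pairs $\{x,x+M_1g\}$ into two perfect matchings of $\mathbb Z^2$. For each edge of each matching, independently choose one endpoint at random and delete it from $A$. No pattern with a nonzero exceptional difference survives.

If there are $t=O(1)$ matchings, each point survives with probability $2^{-t}$, and any $k+1$ distinct points survive with probability at most $2^{-t(k+1)}$. The strict deficit for the other differences is therefore preserved in expectation. The bounded differences inequality completes the proof. ∎
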